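\documentclass[10pt,fleqn]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\dy}{\partial}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dtau}{\,\mathrm{d}\tau}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\w}{\omega}
\newcommand{\wb}{\bar\omega}
\newcommand{\wt}{\tilde\omega}
\newcommand{\wl}{\omega^{\scriptscriptstyle<}}
\newcommand{\xb}{{\boldsymbol{x}}}
\newcommand{\vb}{{\boldsymbol{v}}}
\newcommand{\Dom}{\mathcal{M}}
\newcommand{\Attr}{\mathcal{A}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Dop}{\mathcal{D}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\Tri}{\mathcal{T}}
\newcommand{\Ob}{O(1/\beta)}

\begin{document}

\title[Attractor of the damped $\beta$-plane Euler equations]
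{Damped Euler equations on the $\beta$-plane:\\
regularity and dimension of the attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2d Euler equations with linear friction and forcing on a periodic $\beta$-plane of any aspect ratio. The friction may be arbitrarily weak, and the forcing is any bounded function of time with values in $H^s$, $s\ge3$. We prove that, for large $\beta$, the attractor of all finite-enstrophy weak solutions is bounded in $H^s$ and has finite fractal dimension, and that finitely many Fourier modes are determining. The bounds do not depend on $\beta$, and they hold uniformly when a small viscosity is added. The attractor is a single point when the forcing is steady, but not in general.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

At the largest scales, the atmosphere and the ocean lose energy mainly through bottom friction, and viscosity is very small. The simplest model with these features is the Stommel--Charney model \cite{BCT}, which consists of the 2d Euler equations with linear friction, forcing and differential rotation. Friction damps all scales at the same rate, so the model is dissipative but has no smoothing effect. It is therefore not clear whether its long-time behaviour involves only finitely many degrees of freedom.

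The existence theory is well developed. An attractor for the damped Euler equations was constructed in the weak topology in \cite{Il}, and was shown in \cite{CVZ,CIZ} to be compact and attracting in the enstrophy norm; for random forcing, see \cite{BFZ}. Much less is known about its size. With a viscosity $\nu>0$, the dimension of the attractor and the number of determining modes are at most of order $1/\nu$ \cite{IMT,IT}, which says nothing when $\nu=0$. Discussing the non-rotating inviscid equations, Ilyin and Zelik \cite{IZ} point out that estimating the dimension is a difficult problem and that the attractor may well be infinite-dimensional. Differential rotation is known to reduce the number of degrees of freedom of viscous flows \cite{AW,MW}, but those results rest on parabolic estimates and degenerate as $\nu\to0$. To our knowledge, no bound for general large forcing has been available at $\nu=0$, with or without rotation.

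In this paper we settle the question for the rapidly rotating periodic $\beta$-plane: the attractor is as regular as the forcing, and it is finite-dimensional. Fast rotation removes non-resonant interactions, as in \cite{Sch,YY}, but two difficulties remain. First, resonant triads of Rossby waves survive and could carry enstrophy to arbitrarily small scales. They are absent for all but countably many aspect ratios \cite{KM}, but the square torus has infinitely many \cite{BH,Ko}. We show that their total contribution is a bounded trilinear form on $L^2$, for every aspect ratio. Second, however large $\beta$ is, the smallest scales do not oscillate fast, and there is no viscosity to remove them. We control them by showing that the large scales stretch them more slowly than friction damps them.

Our method needs fast rotation and gives no information for $\beta=0$. The bound on the dimension grows faster than exponentially with the forcing, and we do not claim that it is optimal.

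\medskip\hbox to\hsize{\qquad\hrulefill\qquad}\medskip

Let $\Dom=[0,L_1]\times[0,L_2]$, with periodic boundary conditions and coordinates $\xb=(x,y)$. The vorticity $\w$ obeys
\begin{equation*}
  \dy_t\w+\vb\cdot\nabla\w+\beta v_2+r\w=\nu\Delta\w+f,
  \qquad \vb=\vb[\w]:=\nabla^\perp\Delta^{-1}\w,
\end{equation*}
where $\nabla^\perp=(-\dy_y,\dy_x)$, $r>0$ is the friction coefficient, and $\w$ and $f$ are real with zero mean. We choose units so that $r=1$ and $\max\{L_1,L_2\}=2\pi$. With $B(a,b):=\vb[a]\cdot\nabla b$ and $\Lop:=\dy_x\Delta^{-1}$, the equation reads
\begin{equation}\label{q:dwdt}
  \dy_t\w+B(\w,\w)+\beta\Lop\w+\w=\nu\Delta\w+f.
\end{equation}
Our main interest is in $\nu=0$, but we allow any $\nu\in[0,1]$.

We expand $a=\sum_k a_k\ex^{\im k\cdot\xb}$ over the non-zero wavevectors $k=(k_1,k_2)$ of $\Dom$. By our choice of units, every non-zero component $k_i$ has $|k_i|\ge1$. We write $\|a\|_\sigma^2:=\sum_k|k|^{2\sigma}|a_k|^2$ and $\|a\|:=\|a\|_0$, with inner product $(\cdot,\cdot)$, and $|\cdot|_\infty$ for the supremum norm. The projection onto $|k|\le N$ is $P_N$, and $Q_N:=1-P_N$. A wavevector is \emph{zonal} if $k_1=0$, and $\w=\wb+\wt$ is the splitting into zonal and non-zonal modes. In Fourier space,
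\begin{equation}\label{q:fourier}
  B(a,b)_k=\sum_{l+p=k}\frac{l\times p}{|l|^2}\,a_lb_p,
  \qquad (\Lop a)_k=-\im\Omega_ka_k,
  \qquad \Omega_k:=\frac{k_1}{|k|^2},
\end{equation}
where $l\times p:=l_1p_2-l_2p_1$.

We fix an integer $s\ge3$ and assume only that
\begin{equation}\label{q:G}
  f\in L^\infty(\mathbb{R};H^s),\qquad \|f(t)\|_s\le G,
\end{equation}
for some $G\ge2$. In the original units $G$ bounds $\|f\|_s/r^2$, so it is a Grashof number based on friction. Constants $c$, $c_i$ depend only on $s$ and $\Dom$.

A \emph{solution} is a distributional solution $\w\in L^\infty_{\rm loc}L^2$ of \eqref{q:dwdt}, with $\w\in L^2_{\rm loc}H^1$ if $\nu>0$. Galerkin approximation gives a global solution for all initial data in $L^2$. For $\nu=0$ it is not known to be unique, and our statements apply to all solutions. By Lemma~\ref{t:transport} below, every solution is continuous in $L^2$ and satisfies
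\begin{equation}\label{q:enstrophy}
  \|\w(t)\|\le \ex^{t_0-t}\|\w(t_0)\|+(1-\ex^{t_0-t})\,G .
\end{equation}
Hence it enters the ball $\|\w\|\le2G$ in finite time and stays there. We call a solution \emph{complete} if it is defined and bounded in $L^2$ for all $t\in\mathbb{R}$, in which case $\|\w(t)\|\le G$. The attractor is the family of sets
\begin{equation}
  \Attr(t):=\{\w(t):\w\text{ is a complete solution}\}.
\end{equation}
For steady $f$ this does not depend on $t$ and is the usual global attractor.

\section{Background and Main Results}\label{s:results}

Following Foias and Prodi \cite{FP}, the modes $|k|\le N$ are called \emph{determining} if, for any two solutions $\w$ and $\w^\sharp$ of \eqref{q:dwdt},
\begin{equation*}
  \lim_{t\to\infty}\|P_N(\w-\w^\sharp)(t)\|=0
  \quad\text{implies}\quad
  \lim_{t\to\infty}\|(\w-\w^\sharp)(t)\|=0 .
\end{equation*}
For flows with friction, Ilyin and Titi \cite{IT} proved the following.

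\begin{theorem}\label{t:IT}
Let $\beta=0$ and $\nu>0$. The modes $|k|\le N$ are determining if $N^2>\sup_t|f(t)|_\infty/\nu$.
\end{theorem}

\noindent
The dimension of the attractor obeys a bound of the same order, which is attained by forces whose wavenumber grows as $\nu^{-1/2}$ \cite{IMT}. The effect of rotation at fixed viscosity was found by Al-Jaboori and Wirosoetisno \cite{AW}:

\begin{theorem}\label{t:AW}
Consider \eqref{q:dwdt} with $\nu>0$ and without friction, for vorticity odd in $y$. If $f\in H^2$ is steady, there is a $\beta_*(\|f\|_2,\nu)$ such that the global attractor is a point for $\beta>\beta_*$.
\end{theorem}

\noindent
Their proof starts from Sobolev bounds supplied by the viscosity. Our first result obtains such bounds from the rotation instead.

\begin{theorem}\label{t:reg}
There exist $N\le G^{cG}$, $\beta_0$ and $C_0$, depending only on $G$, $s$ and $\Dom$, such that the following holds for all $|\beta|\ge\beta_0$, all $\nu\in[0,1]$ and all $f$ satisfying \eqref{q:G}. Let
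\begin{equation}\label{q:ball}
  \Ball:=\{w:\|w\|_s\le2N^{3/2},\ |\nabla w|_\infty\le N/2\}.
\end{equation}
Every solution with $\|\w(t_0)\|\le2G$ satisfies
\begin{equation}\label{q:attract}
  \operatorname{dist}_{L^2}(\w(t),\Ball)\le C_0\,\ex^{-(t-t_0)/2}
  \qquad\text{for }t\ge t_0.
\end{equation}
Each $\Attr(t)$ is a non-empty subset of $\Ball$, compact in $L^2$. Moreover, $\operatorname{dist}_{L^2}(\w(t),\Attr(t))\to0$ as $t_0\to-\infty$, uniformly over solutions with $\w(t_0)$ in a bounded subset of $L^2$.
\end{theorem}

\noindent
The loss of smoothness of rough data is thus compensated in infinite time. On the attractor the viscous dissipation of enstrophy, $\nu\|\w\|_1^2$, is of order $\nu$, so the enstrophy cascade stops at a scale that does not depend on the viscosity.

Our main result bounds the number of degrees of freedom.

\begin{theorem}\label{t:dim}
Under the hypotheses of Theorem~\ref{t:reg}, and with the same $N$,

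\noindent
{\rm(a)} the modes $|k|\le N$ are determining;

\noindent
{\rm(b)} for every $t$, the fractal dimension of $\Attr(t)$ in $L^2$ satisfies
\begin{equation}\label{q:dim}
  \dim_F\Attr(t)\le c\,G\,N^5\log N\le G^{cG}.
\end{equation}
\end{theorem}

\noindent
No arithmetic condition is imposed on $L_1/L_2$. Small divisors affect only the threshold $\beta_0$.

Finally, we show that the conclusion of Theorem~\ref{t:AW} survives without viscosity, and that it can fail when the forcing depends on time.

\begin{theorem}\label{t:steady}
{\rm(a)} There is a $\beta_1(G,s,\Dom)$ such that, if $f$ is steady, $|\beta|\ge\beta_1$ and $\nu\in[0,1]$, then the attractor is a single steady state $\w_*\in\Ball$. Every solution with $\|\w(t_0)\|\le2G$ satisfies
\begin{equation}\label{q:stable}
  \|\w(t)-\w_*\|\le2\,\ex^{-(t-t_0)/2}\,\|\w(t_0)-\w_*\|.
\end{equation}

\noindent
{\rm(b)} Let $\Dom=[0,2\pi]^2$, $\nu=0$ and $q=(-9,23)$. There is an $a>0$ such that, for $f=2a\cos(q\cdot\xb+\beta\Omega_qt)$ and all large $|\beta|$, one has $\dim_F\Attr(0)\ge1$.
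\end{theorem}

\noindent
Part (a) gives uniqueness of the steady state of the inviscid periodic model, among all weak solutions of finite enstrophy, for forcing of any size. Part (b) shows that the dimension in Theorem~\ref{t:dim} need not tend to zero as $|\beta|\to\infty$ with $G$ fixed.

\section{Proof: Resonant Triads and Low Modes}\label{s:low}

Here we bound $\|P_N\w\|_s$ by a constant that does not depend on $N$, for $|\beta|$ large depending on $N$. From now on, $O(1)$ and $\Ob$ denote quantities bounded by $C$ and $C/|\beta|$. The constant $C$ may depend on $s$, $\Dom$, $G$ and the cut-off wavenumbers in use, but not on $\beta$, $\nu$, $t$, $f$ or the solution.

All our energy estimates are justified by the following lemma. It is classical for $\nu>0$, and for $\nu=0$ it follows from the renormalisation theorem of DiPerna and Lions \cite{DL}.

\begin{lemma}\label{t:transport}
Let $\vb\in L^\infty_{\rm loc}H^1$ be divergence-free and $g\in L^1_{\rm loc}L^2$. Let $\theta\in L^\infty_{\rm loc}L^2$, with $\theta\in L^2_{\rm loc}H^1$ if $\nu>0$, solve $\dy_t\theta+\vb\cdot\nabla\theta=\nu\Delta\theta+g$. Then $\theta$ is continuous in $L^2$ and
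\begin{equation*}
  \frac12\ddt\|\theta\|^2+\nu\|\nabla\theta\|^2=(g,\theta).
\end{equation*}
\end{lemma}

Since $B(a,b)=\nabla\cdot(\vb[a]\,b)$, we have
\begin{equation}\label{q:Bk}
  |B(a,b)_k|\le|k|\,\|a\|\,\|b\|,
  \qquad \|P_NB(a,b)\|\le cN^2\|a\|\,\|b\|.
\end{equation}
Consequently, as long as $\|\w\|\le2G$,
\begin{equation}\label{q:slow}
  |\dot\w_k-\im\beta\Omega_k\w_k|\le c\,|k|^2G^2.
\end{equation}
Suppose that $\varphi=O(1)$ and $\dot\varphi=\im\beta\Phi\varphi+O(1)$ for a fixed $\Phi\ne0$. Writing $\varphi=\dot\varphi/(\im\beta\Phi)+\Ob$ and integrating by parts, we find, for fixed $\gamma>0$ and uniformly in $t_0\le t$,
\begin{equation}\label{q:osc}
  \int_{t_0}^t\ex^{\gamma(\tau-t)}\varphi(\tau)\dtau=\Ob.
\end{equation}

A \emph{triad} is a triple of wavevectors with $k+l+p=0$. It is \emph{resonant} if $\Omega_k+\Omega_l+\Omega_p=0$. Let $\Tri$ be the set of resonant triads with no zonal member. We identify $k$ with the complex number $k_1+\im k_2$, so that $\Omega_k=\operatorname{Re}(1/k)$. In a resonant triad, $|\Omega_l|\le|1/k+1/p|=|l|/(|k||p|)$, and therefore
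\begin{equation}\label{q:local}
  |k|\,|p|\le|l|^3\qquad\text{whenever }l_1\ne0.
\end{equation}
The resonant partners of a given wavevector lie on a quartic curve \cite{LG}. We need to know that two such curves have no common component.

\begin{lemma}\label{t:bezout}
Let $k\ne k'$ be non-zonal. At most $16$ wavevectors $p$ are such that both $(k,-k-p,p)$ and $(k',-k'-p,p)$ are resonant triads.
\end{lemma}

\begin{proof}
Consider the complex polynomial of degree four
\begin{equation*}
  F_k(z_1,z_2):=z_1z_2(z_1+k)(z_2+\bar k)
  \Bigl[\frac1k+\frac1{z_1}-\frac1{z_1+k}
  +\frac1{\bar k}+\frac1{z_2}-\frac1{z_2+\bar k}\Bigr].
\end{equation*}
If $(k,-k-p,p)$ is resonant, then $F_k(p,\bar p)=0$. The affine substitution $z_1=k(\zeta_1-1)/2$, $z_2=\bar k(\zeta_2-1)/2$ gives
\begin{equation*}
  16F_k/|k|^2=\bar k(\zeta_1^2+3)(\zeta_2^2-1)+k(\zeta_2^2+3)(\zeta_1^2-1)
  =a(\zeta_2)\,\zeta_1^2+b(\zeta_2),
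\end{equation*}
where
\begin{equation*}
  a(\zeta)=(k+\bar k)\zeta^2+(3k-\bar k),\qquad
  b(\zeta)=(3\bar k-k)\zeta^2-3(k+\bar k).
\end{equation*}
The determinant of these four coefficients is $-3(k+\bar k)^2-|3k-\bar k|^2<0$, so $a$ and $b$ are coprime. Since $k+\bar k\ne0$ and $3k\ne\bar k$, the polynomial $a$ has two simple zeros. Thus $-b/a$ has simple poles and is not the square of a rational function. By Gauss's lemma, $F_k$ is irreducible.

Next, $F_k(z_1,0)=\bar k\,z_1(z_1+k)$, so $F_k$ and $F_{k'}$ are not proportional. By B\'ezout's theorem they have at most $16$ common zeros.
\end{proof}

The following estimate plays the part of the restricted convolution lemma of \cite{BMN}. It requires no count of the partners of a single wavevector. The passage from two-curve intersections to an $L^2$ bound follows Zygmund's argument for lattice points on a circle \cite{Zy}.

\begin{lemma}\label{t:trilinear}
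For non-negative square-summable sequences $a$, $b$ and $d$,
\begin{equation*}
  \sum_{(k,l,p)\in\Tri}a_kb_ld_p\le5\,\|a\|\,\|b\|\,\|d\|.
\end{equation*}
\end{lemma}

\begin{proof}
Let $h_p:=\sum a_kb_l$, summed over $(k,l)$ with $(k,l,p)\in\Tri$. On expanding $\sum_ph_p^2$, the diagonal terms contribute at most $\|a\|^2\|b\|^2$. The other terms are indexed by pairs $(k,l,p),(k',l',p)\in\Tri$ with $k\ne k'$, and hence $l\ne l'$. Their sum is
\begin{equation*}
  \sum a_ka_{k'}b_lb_{l'}
  \le\Bigl(\sum a_k^2a_{k'}^2\Bigr)^{1/2}\Bigl(\sum b_l^2b_{l'}^2\Bigr)^{1/2}
  \le16\,\|a\|^2\|b\|^2,
\end{equation*}
because each pair $(k,k')$ and each pair $(l,l')$ occurs at most $16$ times, by Lemma~\ref{t:bezout}. So $\|h\|\le\sqrt{17}\,\|a\|\,\|b\|$, and the lemma follows by Cauchy--Schwarz.
\end{proof}

\begin{proposition}\label{t:low}
There is an $R$, depending only on $G$ and $s$, with $2G\le R\le G^{cG}$ and the following property. For every $N\ge1$ there are $\beta_N$ and $t_N$, depending only on $N$, $G$, $s$ and $\Dom$, such that, if $|\beta|\ge\beta_N$ and $\|\w(t_0)\|\le2G$, then
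\begin{equation*}
  \|P_N\w(t)\|_s\le R\qquad\text{for all }t\ge t_0+t_N.
\end{equation*}
\end{proposition}

\begin{proof}
For $1\le K\le N$ and $0<\sigma\le s$, define
\begin{equation*}
  \mu(\rho):=\bigl(\min\{\max\{\rho,K\},N\}/K\bigr)^\sigma,\qquad
  m_k:=\mu(|k|)^2,\qquad E:=\sum_km_k|\w_k|^2.
\end{equation*}
Then $m_k=m_\infty:=(N/K)^{2\sigma}$ for $|k|\ge N$, so $E$ differs from $m_\infty\|\w\|^2$ by a finite sum. Using Lemma~\ref{t:transport}, \eqref{q:fourier} and $\mu(|k|)\le|k|^s$, we obtain
\begin{equation}\label{q:dEdt}
  \frac12\ddt E+E\le T+GE^{1/2},\qquad
  T:=-\sum_{k+l+p=0}(m_k-m_\infty)\frac{l\times p}{|l|^2}\,\w_k\w_l\w_p.
\end{equation}
The sum converges absolutely, since it involves finitely many $k$ and $|l\times p|\le|k||l|$. Averaging over permutations gives $T=-\frac16\sum\Gamma_{klp}\,\w_k\w_l\w_p$, with the symmetric coefficient
\begin{align}
  \Gamma_{klp}&=(k\times l)\Bigl[m_k\Bigl(\frac1{|l|^2}-\frac1{|p|^2}\Bigr)
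   +m_l\Bigl(\frac1{|p|^2}-\frac1{|k|^2}\Bigr)
   +m_p\Bigl(\frac1{|k|^2}-\frac1{|l|^2}\Bigr)\Bigr]\notag\\
  &=(k\times l)\Bigl[(m_p-m_l)\Bigl(\frac1{|k|^2}-\frac1{|p|^2}\Bigr)
   -(m_p-m_k)\Bigl(\frac1{|l|^2}-\frac1{|p|^2}\Bigr)\Bigr].\label{q:Gamma}
\end{align}

In what follows we order each triad so that $|l|\le|k|\le|p|$; this absorbs the factor $\frac16$. Then $|p|\le|k|+|l|\le2|k|$. Since $\mu$ is non-decreasing and $\mu(\rho)\rho^{-\sigma}$ is non-increasing,
\begin{equation*}
  m_p-m_k\le2\sigma m_p\frac{|l|}{|k|},\qquad
  m_p-m_l\le2\sigma m_p\frac{|k|}{|l|},\qquad
  \frac1{|k|^2}-\frac1{|p|^2}\le\frac{2|l|}{|k|^3},
\end{equation*}
where we have used $1-u^{-2\sigma}\le2\sigma(u-1)$ for $u\ge1$. With $|k\times l|\le|k||l|$, these give
\begin{equation}\label{q:Gbound}
  |\Gamma_{klp}|\le6\sigma m_p\le6\sigma2^\sigma\mu(|k|)\,\mu(|p|).
\end{equation}
We write $T=T_{\rm r}+T_{\rm n}$, the sums over resonant and non-resonant triads.

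Consider first $T_{\rm n}$, and let $\Lambda\ge N$. If $|k|>\Lambda$, then $m_k=m_p=m_\infty$. By \eqref{q:Gamma}, $\Gamma_{klp}$ then vanishes unless $|l|<N$, in which case $|\Gamma_{klp}|\le2m_\infty N^2/\Lambda^2$. These triads contribute at most $c\,m_\infty N^3G^3/\Lambda^2$. There are finitely many others, and by \eqref{q:slow} we can apply \eqref{q:osc} to each product $\varphi=\w_k\w_l\w_p$. Taking first $\Lambda$ and then $|\beta|$ large, we have
\begin{equation}\label{q:nonres}
  2\,\Bigl|\int_{t'}^t\ex^{\tau-t}\,T_{\rm n}\dtau\Bigr|\le G^2
  \qquad\text{for all }t\ge t'\ge t_0.
\end{equation}

Next consider $T_{\rm r}$. If a resonant triad has a zonal member, then either all three are zonal or the other two have equal length. In both cases $\Gamma_{klp}=0$, so only $\Tri$ contributes. Suppose that $J\ge0$ and $K\ge2J^{3/2}$. If a triad in $\Tri$ has $|l|\le J$, then $|p|^2\le2|k||p|\le2J^3\le K^2$ by \eqref{q:local}. Hence $m_k=m_l=m_p$, and again $\Gamma_{klp}=0$. By \eqref{q:Gbound} and Lemma~\ref{t:trilinear},
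\begin{equation*}
  |T_{\rm r}|\le30\,\sigma2^\sigma\,\|Q_J\w\|\,E.
\end{equation*}

Assume now that
\begin{equation}\label{q:cond}
  30\,\sigma2^\sigma\,\|Q_J\w(t)\|\le\tfrac14\qquad\text{for all }t\ge t'.
\end{equation}
Then \eqref{q:dEdt} gives $\dot E+E\le2G^2+2T_{\rm n}$. Integrating, and using \eqref{q:nonres} and $E(t')\le4m_\infty G^2$, we conclude that
\begin{equation}\label{q:Ebound}
  E(t)\le4G^2\qquad\text{for all }t\ge t'+\log(4m_\infty).
\end{equation}

We use this twice. First take $K=1$, $J=0$ and $\sigma=\sigma_0:=1/(480G)$. Then \eqref{q:cond} holds with $t'=t_0$ because $\|\w\|\le2G$. After the waiting time in \eqref{q:Ebound},
\begin{equation*}
  \|Q_J\w(t)\|\le2G\,J^{-\sigma_0}\qquad\text{for all }1\le J\le N.
\end{equation*}
Now take $\sigma=s$, $J=(240\,s2^sG)^{480G}$ and $K=2J^{3/2}$. There is no loss in assuming $N\ge K$. The last inequality is then exactly \eqref{q:cond}. Since $\mu(\rho)\ge(\rho/K)^s$ for $\rho\le N$, \eqref{q:Ebound} proves the proposition with $R:=2GK^s$.
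\end{proof}

\section{Proof: Regularity of the Attractor}\label{s:high}

We now turn to the high modes. With $R$ from Proposition~\ref{t:low}, let
\begin{equation}\label{q:N}
  N:=c_*R^{3s+3},\qquad n:=N^{1/3},
\end{equation}
where the large constant $c_*$ is fixed below; the constants $c$ in the next proof do not depend on it. We write $P=P_N$, $Q=Q_N$ and $\wl=P\w$. After shifting the origin of time, Proposition~\ref{t:low} allows us to assume that
\begin{equation}\label{q:hyp}
  \|\w(t)\|\le2G\quad\text{and}\quad\|\wl(t)\|_s\le R\qquad\text{for all }t\ge0.
\end{equation}

We use the splitting introduced by Goubet \cite{Go} for the damped Schr\"odinger equation. Keeping the low modes of $\w$, we solve for new high modes $z=Qz$ starting from rest:
\begin{equation}\label{q:dzdt}
  \dy_tz+QB(w,w)+\beta\Lop z+z=\nu\Delta z+Qf,\qquad
  w:=\wl+z,\qquad z(0)=0.
\end{equation}

\begin{proposition}\label{t:high}
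If $c_*$ and then $|\beta|$ are large enough, \eqref{q:hyp} implies that \eqref{q:dzdt} has a global solution, with
\begin{equation*}
  w(t)\in\Ball\quad\text{and}\quad\|\w(t)-w(t)\|\le2G\,\ex^{-t/2}
  \qquad\text{for all }t\ge0.
\end{equation*}
\end{proposition}

\begin{proof}
Since $\wl$ is a trigonometric polynomial with bounded coefficients, the usual energy method gives a local solution $z\in L^\infty H^s$, with $z\in L^2H^{s+1}$ if $\nu>0$. It can be continued as long as $\|z\|_s$ is bounded. It is continuous in $H^s$, by Lemma~\ref{t:transport} applied to \eqref{q:dZdt} below. We work on the maximal interval on which
\begin{equation}\label{q:boot}
  \|z\|_s\le N^{3/2},
\end{equation}
and show that there in fact $\|z\|_s\le N^{3/2}/2$.

We need the calculus inequalities \cite[Lemma~3.4]{MB}, for $|\alpha|=s$,
\begin{align}
  &\|\dy^\alpha(ab)\|\le c\,(|a|_\infty\|b\|_s+\|a\|_s|b|_\infty),\label{q:prod}\\
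  &\|\dy^\alpha(\vb\cdot\nabla z)-\vb\cdot\nabla\dy^\alpha z\|
    \le c\,(|\nabla\vb|_\infty\|z\|_s+\|\vb\|_s|\nabla z|_\infty).\label{q:comm}
\end{align}
Because $z=Qz$ and $s\ge3$, we also have
\begin{equation}\label{q:hf}
  \|\vb[z]\|_s=\|z\|_{s-1}\le N^{-1}\|z\|_s,\qquad
  |\nabla^j\vb[z]|_\infty\le cN^{j-s}\|z\|_s\quad(j=0,1,2).
\end{equation}

To measure $z$, we give less weight to derivatives in $y$. For $\delta\in(0,1]$, let $Z=\Dop z$ be the vector with components
\begin{equation*}
  Z_j:=\delta^j\,\dy_x^{s-j}\dy_y^jz,\qquad j=0,\dots,s,
\end{equation*}
so that $\|Z\|\le\|z\|_s\le c\,\delta^{-s}\|Z\|$. In the Leibniz expansion of $\Dop B(a,z)$, the terms with exactly one derivative on $\vb[a]=(v_1,v_2)$ have the form $A[a]Z$, where
\begin{equation*}
  (A[a]Z)_j=(s-j)\bigl(\dy_xv_1\,Z_j+\delta^{-1}\dy_xv_2\,Z_{j+1}\bigr)
   +j\bigl(\delta\,\dy_yv_1\,Z_{j-1}+\dy_yv_2\,Z_j\bigr).
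\end{equation*}
The matrix $A[a]$ is linear in $a$. From now on $\vb:=\vb[w]$ and $A:=A[P_n\w]$. Applying $\Dop$ to \eqref{q:dzdt} gives
\begin{equation}\label{q:dZdt}
  \dy_tZ+\vb\cdot\nabla Z+AZ+\beta\Lop Z+Z-\nu\Delta Z=\Pi+\Rem,
\end{equation}
where $\Pi:=P(\vb\cdot\nabla Z+AZ)$ and
\begin{equation*}
  \Rem:=Q\Dop f-Q\Dop B(w,\wl)-Q\bigl[\Dop B(w,z)-\vb\cdot\nabla Z-AZ\bigr].
\end{equation*}
Note that $(\Pi,Z)=0$. Also $\|\Pi\|=O(1)\|Z\|$, since $\vb$ is bounded and divergence-free.

We first bound $\Rem$. We have $\|\Dop f\|\le G\le R$ and, by \eqref{q:prod} and \eqref{q:hf},
\begin{equation*}
  \|\Dop B(\wl,\wl)\|\le cNR^2,\qquad
  \|\Dop B(z,\wl)\|\le cRN^{-1}\|z\|_s.
\end{equation*}
In the square bracket we write $w=P_n\w+(\wl-P_n\w)+z$. For the first piece, only terms with at most $s-1$ derivatives on $z$ remain. The derivatives of $\vb[P_n\w]$ up to order $s$ are bounded by $cnR$, so this piece contributes at most $cnRN^{-1}\|z\|_s$. By \eqref{q:comm} and $\|\wl-P_n\w\|_{s-1}\le R/n$, the second contributes at most $cRn^{-1}\|z\|_s$. By \eqref{q:comm} and \eqref{q:hf}, the third contributes at most $cN^{-2}\|z\|_s^2$. With \eqref{q:N} and \eqref{q:boot}, these add up to
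\begin{equation}\label{q:Rbound}
  \|\Rem\|\le cNR^2+cRN^{-1/3}\|z\|_s.
\end{equation}

The stretching term $AZ$ is not small compared with the friction. As in \cite{AW,MW}, we treat the zonal and non-zonal parts of the flow separately, writing $A=\bar A+\tilde A$ with $\bar A=A[P_n\wb]$ and $\tilde A=A[P_n\wt]$. The zonal flow is a shear, so
\begin{equation*}
  (\bar AZ)_j=-j\,\delta\,(P_n\wb)\,Z_{j-1}
  \qquad\text{and}\qquad |\bar A|_\infty\le c_1\delta R
\end{equation*}
for some $c_1\ge1$. We fix $\delta:=1/(8c_1R)$, which makes $|\bar A|_\infty\le\frac18$.

The non-zonal part oscillates rapidly, and we remove it by a change of variable. Let
\begin{equation*}
  \xi:=\sum_{|k|\le n,\ k_1\ne0}\frac{\w_k}{\im\beta\Omega_k}\,\ex^{\im k\cdot\xb},
  \qquad H:=A[\xi],\qquad Y:=(1+H)Z.
\end{equation*}
The function $\xi$ is real, and $H$ and its first two spatial derivatives are $\Ob$. By \eqref{q:slow}, and since $|\Omega_k|\ge n^{-2}$ in the sum,
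\begin{equation}\label{q:H}
  \dy_tH=\tilde A+\Ob,\qquad
  |\beta|\,|H|_\infty\le c\,\delta^{-1}n^2R\le c\,n^2R^2.
\end{equation}
We take $|\beta|$ so large that $|H|_\infty\le\frac14$. Then $\|Z\|^2\le2\|Y\|^2$ and $\|z\|_s\le cR^s\|Y\|$. From \eqref{q:dZdt},
\begin{equation}\label{q:dYdt}\begin{aligned}
  \dy_tY+\vb\cdot\nabla Y+Y-\nu\Delta Y
  ={}&(\dy_tH+\vb\cdot\nabla H)Z+(1+H)(\Pi-AZ)\\
  &-\beta(1+H)\Lop Z+(1+H)\Rem\\
  &-\nu\,\bigl(2\nabla H\cdot\nabla Z+(\Delta H)Z\bigr).
\end{aligned}\end{equation}

We take the inner product with $Y$. By \eqref{q:H} and the properties of $\Pi$, the first line on the right gives
\begin{equation*}
  -(\bar AZ,Z)+\Ob\|Z\|^2\le\bigl(\tfrac18+\Ob\bigr)\|Z\|^2.
\end{equation*}
For the $\beta$-term we use $(\Lop Z,Z)=0$ and $\|\Lop Z\|\le\|Z\|/N$, which give
\begin{equation*}
  \bigl|\beta\,((1+H)\Lop Z,(1+H)Z)\bigr|
  \le3\,|\beta|\,|H|_\infty N^{-1}\|Z\|^2\le cR^2N^{-1/3}\|Z\|^2.
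\end{equation*}
Since $\|\nabla Z\|\le2\|\nabla Y\|+\Ob\|Z\|$, the last line of \eqref{q:dYdt} contributes at most $\nu\|\nabla Y\|^2+\Ob\|Z\|^2$. Together with \eqref{q:Rbound}, these yield
\begin{equation*}
  \frac12\ddt\|Y\|^2+\|Y\|^2
  \le\Bigl(\frac14+cR^{s+1}N^{-1/3}+\Ob\Bigr)\|Y\|^2+cNR^2\|Y\|.
\end{equation*}
By \eqref{q:N}, $R^{s+1}N^{-1/3}=c_*^{-1/3}$, so the bracket is at most $\frac12$ when $c_*$ and then $|\beta|$ are large. As $Y(0)=0$, it follows that $\|Y\|\le cNR^2$, and so
\begin{equation*}
  \|z\|_s\le cNR^{s+2}\le c\,c_*^{-1/2}N^{3/2}\le N^{3/2}/2.
\end{equation*}
Hence \eqref{q:boot} holds for all $t\ge0$. It follows that $\|w\|_s\le2N^{3/2}$ and, by \eqref{q:hf}, that $|\nabla w|_\infty\le cR+cN^{1/2}\le N/2$ for large $c_*$. Thus $w(t)\in\Ball$.

Finally, $\theta:=\w-w=Q\w-z$ has only high modes and solves
\begin{equation*}
  \dy_t\theta+B(\w,\theta)+\beta\Lop\theta+\theta-\nu\Delta\theta
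  =PB(\w,\theta)-QB(\theta,w).
\end{equation*}
The first term on the right is orthogonal to $\theta$, and $\|B(\theta,w)\|\le|\nabla w|_\infty\|\theta\|/N\le\|\theta\|/2$. By Lemma~\ref{t:transport}, $\|\theta(t)\|\le\ex^{-t/2}\|Q\w(0)\|\le2G\ex^{-t/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reg}]
The number $N$ in \eqref{q:N} satisfies $N\le G^{cG}$, and \eqref{q:attract} follows from Propositions \ref{t:low} and~\ref{t:high}. The set $\Ball$ is compact in $L^2$. Letting $t_0\to-\infty$ in \eqref{q:attract} shows that $\Attr(t)\subset\Ball$.

Let $\w_j$ be solutions on $[t_j,\infty)$, with $t_j\to-\infty$ and $\|\w_j(t_j)\|$ bounded. By \eqref{q:enstrophy} and \eqref{q:slow}, along a subsequence every Fourier coefficient converges locally uniformly in time. By \eqref{q:attract} and the compactness of $\Ball$, the convergence is strong in $L^2$ at each time, and the limit takes values in $\Ball$. We may therefore pass to the limit in \eqref{q:dwdt} and obtain a complete solution. This proves that $\Attr(t)$ is non-empty and attracting. Applied to complete solutions $\w_j$, it also shows that $\Attr(t)$ is compact.
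\end{proof}

\section{Proof: Determining Modes and Dimension}\label{s:dim}

We keep the notation of \S\ref{s:high}. Let $\w^\sharp$ be any solution, and let $w(t)\in\Ball$ solve \eqref{q:dwdt} with $f+g$ in place of $f$. Their difference $\eta:=\w^\sharp-w$ satisfies
\begin{equation}\label{q:detadt}
  \dy_t\eta+B(\w^\sharp,\eta)+B(\eta,w)+\beta\Lop\eta+\eta=\nu\Delta\eta-g.
\end{equation}
The rough solution $\w^\sharp$ enters only through transport, which does not change $\|\eta\|$. Since $\|\vb[\eta]\|\le\|P\eta\|+\|\eta\|/N$ and $|\nabla w|_\infty\le N/2$, Lemma~\ref{t:transport} gives
\begin{equation}\label{q:squeeze}
  \ddt\|\eta\|+\frac12\|\eta\|\le\frac N2\,\|P\eta\|+\|g\|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:dim}]
(a) Suppose that $\|P(\w-\w^\sharp)\|\to0$. Shift time so that \eqref{q:hyp} holds for $\w$, and let $w$ be given by Proposition~\ref{t:high}. It solves \eqref{q:dwdt} with the additional force $g=P[B(w,w)-B(\w,\w)]$, and $\|g\|\to0$ by \eqref{q:Bk}. Moreover $P\eta=P(\w^\sharp-\w)\to0$. By \eqref{q:squeeze}, $\|\w^\sharp-w\|\to0$, and hence $\|\w^\sharp-\w\|\to0$.

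(b) We use a covering argument of the type in \cite{La}. Let $\eta$ be the difference of two complete solutions. Both lie in $\Ball$, so \eqref{q:squeeze} holds with $g=0$. In particular, a complete solution is determined for $\tau\ge t$ by its value at $t$, and the evolution maps $\Attr(t)$ onto $\Attr(\tau)$. By \eqref{q:detadt} and \eqref{q:Bk},
\begin{equation*}
  \ddt\|P\eta\|\le c_2N^2G\,\|\eta\|,\qquad c_2\ge1.
\end{equation*}

Put $h:=1/(8c_2N^3G)$, and suppose that
\begin{equation*}
  \|\eta(t)\|\le\rho\qquad\text{and}\qquad\|P\eta(t)\|\le\rho/(4N).
\end{equation*}
On $[t,t+h]$ we have $\|\eta\|\le\ex^{Nh/2}\rho\le2\rho$ by \eqref{q:squeeze}, and therefore $\|P\eta\|\le\rho/(2N)$. Using \eqref{q:squeeze} once more,
\begin{equation*}
  \|\eta(t+h)\|\le\tfrac12(1+\ex^{-h/2})\,\rho\le(1-h/8)\,\rho.
\end{equation*}

Let $d\le cN^2$ be the rank of $P$. A ball of radius $\rho$ in $\mathbb{R}^d$ can be covered by $(17N)^d$ balls of radius $\rho/(8N)$. Hence a subset of $\Attr(t)$ of diameter at most $\rho$ can be split into at most $(17N)^d$ pieces whose images in $\Attr(t+h)$ have diameter at most $(1-h/8)\rho$. Starting from $\Attr(t-jh)$, we cover $\Attr(t)$ by at most $(17N)^{dj}$ sets of diameter at most $2G(1-h/8)^j$, for every $j$. It follows that
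\begin{equation*}
  \dim_F\Attr(t)\le\frac{8d}{h}\log(17N),
\end{equation*}
which is \eqref{q:dim}.
\end{proof}

\section{Proof: Steady and Resonant Forcing}\label{s:steady}

For steady forcing we use the cancellation from \cite{AW}: the exchange of enstrophy with a zonal flow is, to leading order, a time derivative divided by $\beta$. Theorem~\ref{t:reg} replaces the viscous bounds used there.

\begin{proof}[Proof of Theorem \ref{t:steady}(a)]
Let $\w_*$ be a complete solution, so that $\w_*(t)\in\Ball$. With a prime denoting $\dy_y$, and for a cut-off $\Lambda$, define
\begin{equation*}
  S(\eta):=(B(\eta,\wb_*),\eta)=(\wb_*'\,\Lop\eta,\eta),\qquad
  V(\eta):=\frac1{2\beta}\,(\wb_*'\,P_\Lambda\eta,P_\Lambda\eta).
\end{equation*}
Since $\wb_*$ depends on $y$ only, $|\wb_*'|_\infty+|\wb_*''|_\infty\le c\|\w_*\|_3\le cN^{3/2}$. As $\Lop$ gains one derivative,
\begin{equation*}
  |S(\eta)-S(P_\Lambda\eta)|
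  \le|(\wb_*'\Lop Q_\Lambda\eta,\eta)|+|(\wb_*'\Lop P_\Lambda\eta,Q_\Lambda\eta)|
  \le cN^{3/2}\Lambda^{-1}\|\eta\|^2.
\end{equation*}
Only the modes $|k|\le2\Lambda$ of $\wb_*$ enter $V$, and by \eqref{q:slow} their time derivatives are $O(1)$. Writing $\dy_tP_\Lambda\eta=-\beta\Lop P_\Lambda\eta+b$, we obtain
\begin{equation}\label{q:corr}
  \Bigl|\ddt V(\eta)+S(\eta)\Bigr|
  \le cN^{3/2}\Lambda^{-1}\|\eta\|^2+\Ob\,(\|b\|+\|\eta\|)\,\|\eta\|.
\end{equation}

We first take $\eta=\wt_*$, for which $\|b\|=O(1)$. Since $(B(\w_*,\w_*),\wt_*)=S(\wt_*)$,
\begin{equation*}
  \frac12\ddt\|\wt_*\|^2+\|\wt_*\|^2
  \le-S(\wt_*)+(P_\Lambda f,\wt_*)+G^2/\Lambda.
\end{equation*}
We multiply by $\ex^{2(\tau-t)}$ and integrate over $\tau\in(-\infty,t]$. The term $S$ is handled by \eqref{q:corr}, an integration by parts and $V=\Ob$. Because $f$ is steady, \eqref{q:osc} applies to each mode in $(P_\Lambda f,\wt_*)$. This gives
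\begin{equation*}
  \sup_t\|\wt_*(t)\|^2\le cN^{3/2}G^2/\Lambda+\Ob.
\end{equation*}
By interpolation, $|\nabla\wt_*|_\infty\le c\|\wt_*\|^{1/3}\|\wt_*\|_3^{2/3}$. Taking $\Lambda$ and then $|\beta|$ large, we can thus ensure that $|\nabla\wt_*|_\infty\le\frac18$ for all time.

Next we take $\eta=\w-\w_*$, where $\|\w(t_0)\|\le2G$. By \eqref{q:detadt} and \eqref{q:Bk}, now $\|b\|=O(1)\|\eta\|$. Moreover,
\begin{equation*}
  \frac12\ddt\|\eta\|^2+\|\eta\|^2
  \le-S(\eta)-(B(\eta,\wt_*),\eta)\le-S(\eta)+\frac18\|\eta\|^2.
\end{equation*}
For $\Lambda$ and then $|\beta|$ large, both $|V(\eta)|$ and the right-hand side of \eqref{q:corr} are at most $\frac18\|\eta\|^2$. The quantity $U:=\frac12\|\eta\|^2-V(\eta)$ then lies between $\frac38\|\eta\|^2$ and $\frac58\|\eta\|^2$, and $\dot U\le-\frac34\|\eta\|^2\le-U$. This gives \eqref{q:stable}, with $\w_*$ possibly depending on time. Letting $t_0\to-\infty$ shows that $\w_*$ is the only complete solution. Its time translates are also complete solutions, so it is steady.
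\end{proof}

Part (b) rests on the resonant instability of a Rossby wave \cite{Gi}. We pass to the full equation by means of a Chetaev function.

\begin{proof}[Proof of Theorem \ref{t:steady}(b)]
The wave $\w_*:=f$ is a complete solution, because $B(f,f)=0$ and $\dy_tf+\beta\Lop f=0$. For another solution $\w$, let $\eta:=\w-\w_*$ and $\alpha:=\ex^{\beta t\Lop}\eta$, so that $\|\alpha\|=\|\eta\|$. By \eqref{q:fourier},
\begin{equation}\label{q:dalpha}
  \dy_t\alpha=(aM(t)-1)\,\alpha-\ex^{\beta t\Lop}B(\eta,\eta),
\end{equation}
where the only non-zero entries of $M(t)$ are
\begin{equation*}
  M_{k,k\mp q}=\mp(q\times k)\bigl(|q|^{-2}-|k\mp q|^{-2}\bigr)\,
  \ex^{\im\beta t(\Omega_{k\mp q}\pm\Omega_q-\Omega_k)}.
\end{equation*}
Let $M_0$ consist of the entries whose phase vanishes. By \eqref{q:local} there are finitely many, so $M_0=P_{\Lambda_0}M_0P_{\Lambda_0}$ for some $\Lambda_0$.

Take $k=(1,11)$. Then $\Omega_q=-9/610$ and
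\begin{equation*}
  \Omega_{k-q}=\frac{25}{610},\qquad\Omega_k=\frac5{610},\qquad
  \Omega_{k+q}=-\frac4{610},\qquad\Omega_{k+2q}=-\frac{17}{3538}.
\end{equation*}
Hence $M_0$ couples the modes $k$ and $k+q$ to each other and to no others. The product of the two entries is
\begin{equation*}
  (q\times k)^2\bigl(|k|^{-2}-|q|^{-2}\bigr)\bigl(|q|^{-2}-|k+q|^{-2}\bigr)>0,
\end{equation*}
since $|k|^2=122$, $|q|^2=610$ and $|k+q|^2=1220$. So $M_0$ has a positive eigenvalue.

Fix $a>0$ such that $aM_0-1$ has a positive eigenvalue and none on the imaginary axis. By Lyapunov's theorem, applied on the stable and unstable subspaces, there is a real symmetric bilinear form $W$ on $P_{\Lambda_0}L^2$ with
\begin{equation}\label{q:lyap}
  W((aM_0-1)\alpha,\alpha)\ge\|\alpha\|^2,
\end{equation}
and with $W(\alpha_0,\alpha_0)>0$ for some $\alpha_0$. We extend $W$ to $L^2$ by taking it to be $-(\cdot,\cdot)$ on the orthogonal complement. Then \eqref{q:lyap} holds on $L^2$, and $W(\alpha,\alpha)+\|\alpha\|^2$ involves only the modes $|k|\le\Lambda_0$.

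We differentiate this last expression using \eqref{q:dalpha} and \eqref{q:Bk}. For $\|\alpha\|^2$ we use
\begin{equation}\label{q:dnorm}
  \frac12\ddt\|\eta\|^2+\|\eta\|^2=-(B(\eta,\w_*),\eta).
\end{equation}
For $\Lambda\ge\Lambda_0+2|q|$, the right-hand side differs from $a(M(t)P_\Lambda\alpha,P_\Lambda\alpha)$ by at most $C\|\alpha\|^2/\Lambda$, where $C$ denotes constants independent of $\Lambda$ and $\beta$. Therefore
\begin{equation*}\begin{aligned}
  \frac12\ddt W(\alpha,\alpha)
  &\ge W\bigl((aP_\Lambda M(t)P_\Lambda-1)\alpha,\alpha\bigr)
    -C(\Lambda^{-1}+\|\alpha\|)\|\alpha\|^2\\
  &\ge\|\alpha\|^2+\sum_{\Phi}\ex^{\im\beta\Phi t}\,W_\Phi(\alpha)
    -C(\Lambda^{-1}+\|\alpha\|)\|\alpha\|^2.
\end{aligned}\end{equation*}
Here $\Phi$ runs over a finite set of non-zero phases, and the $W_\Phi=\overline{W_{-\Phi}}$ are quadratic forms in $P_\Lambda\alpha$ that do not depend on $\beta$. Let
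\begin{equation*}
  X:=W(\alpha,\alpha)-2\sum_\Phi\frac{\ex^{\im\beta\Phi t}}{\im\beta\Phi}\,W_\Phi(\alpha)
   =W(\alpha,\alpha)+\Ob\|\alpha\|^2.
\end{equation*}
For $\|\alpha\|\le1$ we have $\|\dy_tP_\Lambda\alpha\|=O(1)\|\alpha\|$. Choosing $\varepsilon_0$ small, $\Lambda$ large and then $|\beta|$ large, we obtain
\begin{equation*}
  \dot X\ge\|\alpha\|^2\ge X/C\qquad\text{as long as }\|\alpha\|\le\varepsilon_0.
\end{equation*}

Fix $\varepsilon\in(0,\varepsilon_0]$ and let $\w_j$ be a solution with $\w_j(0)=\w_*(0)+\alpha_0/j$. For large $|\beta|$ we have $X(0)>0$, so $X$ grows exponentially. Hence, for large $j$, $\|\w_j-\w_*\|$ reaches $\varepsilon$ at some first time $t_j$. By \eqref{q:dnorm} and Gronwall's inequality, $t_j\to\infty$.

The functions $\w_j(x-\beta t_j/|q|^2,y,t+t_j)$ solve \eqref{q:dwdt} on $[-t_j,\infty)$ with the same $f$, and at $t=0$ their distance from $\w_*(0)$ is $\varepsilon$. By Theorem~\ref{t:reg}, $\Attr(0)$ contains a point at distance exactly $\varepsilon$ from $\w_*(0)$. The image of $\Attr(0)$ under the Lipschitz map $u\mapsto\|u-\w_*(0)\|$ thus contains $(0,\varepsilon_0]$, and so $\dim_F\Attr(0)\ge1$.
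\end{proof}

\end{document}
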